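\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Optimal lattices of disks]{On the Effective Conductivity of Lattices of Disks and Optimality of the Hexagonal Array at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(\Lambda)$ be the effective conductivity tensor of a plane of conductivity $1$ containing equal disjoint disks of conductivity $\kappa$, centered at the points of a lattice $\Lambda$. We determine the optimal lattice for every area fraction below close packing and every $\kappa\in[0,\infty]$, $\kappa\ne1$. For $\kappa>1$ the hexagonal lattice is the unique minimizer of the harmonic, geometric and arithmetic means of the eigenvalues of $\sigma(\Lambda)$. For $\kappa<1$ it is their unique maximizer. Both statements follow from a sharp bound for $\tr(\sigma(\Lambda)-1)^{-1}$, with a stability term that stays uniform as the disks come into contact.
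\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\Lambda\subset\C$ be a lattice, scaled to have cell area $\sqrt3/2$, and let $m=m(\Lambda)\le1$ be the length of its shortest nonzero vector. Center a disk of radius $r$ at each point of $\Lambda$, where
\begin{equation}\label{adm}
q:=2r<m(\Lambda).
\end{equation}
The disks are disjoint and cover the area fraction $f=\pi q^2/\sqrt{12}$. Let $\gamma=\kappa$ in the disks and $\gamma=1$ outside. The effective conductivity is the symmetric $2\times2$ matrix $\sigma(\Lambda)$ determined by
\[
\langle\gamma\nabla u\rangle=\sigma(\Lambda)\langle\nabla u\rangle
\quad\text{whenever $\nabla u$ is $\Lambda$-periodic and }\operatorname{div}(\gamma\nabla u)=0 .
\]
Here $\langle\cdot\rangle$ is the mean over a cell. It is nondecreasing and bounded in $\kappa$, and its limits as $\kappa\to0$ and $\kappa\to\infty$ are the tensors for insulating and perfectly conducting disks. The contrast is
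\[
\rho=\frac{\kappa-1}{\kappa+1}\in[-1,1].
\]

The study of $\sigma(\Lambda)$ goes back to Rayleigh \cite{Ray}, who reduced it for rectangular arrays to an infinite linear system whose coefficients are Eisenstein series. Perrins, McKenzie and McPhedran \cite{PMM} applied his method to the square and hexagonal arrays, and Godin \cite{God} gave series for an arbitrary lattice. These formulas compute the tensor of a given array. The corresponding extremal question is the following.

\begin{problem}\label{Prob}
For given $f$ and $\kappa$, is the hexagonal lattice the one whose disks change the conductivity of the matrix least?
\end{problem}

Earlier work on such questions is perturbative or asymptotic. Berlyand and Mityushev \cite{BM} compared a regular array with its small random perturbations. Mityushev and Rylko \cite{MR} studied the minimality of the hexagonal array among isotropic arrangements when the concentration is not high. Mityushev \cite{Mit} treated nearly touching perfect conductors in the network approximation. For pair energies, optimality of the hexagonal lattice is classical, see Rankin \cite{Ran} and Montgomery \cite{Mon}. Those theorems do not apply here, since $\sigma$ contains interactions among arbitrarily many disks.

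We answer Problem \ref{Prob} for all $f$ and $\kappa$. The quantity to compare is
\begin{equation}\label{beta}
\beta(\Lambda):=\rho f\Big(1+\tr\big(\sigma(\Lambda)-1\big)^{-1}\Big).
\end{equation}
The trace bound of Lurie--Cherkaev and Murat--Tartar (see \cite{LC,Mil}) says that $\beta\le1$ for every two-phase composite. We find the sharp bound for lattices of disks. Let $\omega=e^{2\pi i/3}$ and let $\Lambda_0=\Z+\omega\Z$ be the hexagonal lattice. By symmetry $\sigma(\Lambda_0)$ is a scalar $\sigma_{\rm hex}$. Up to isometry and scaling, $\Lambda=\Z+\tau\Z$ for a unique $\tau$ in
\[
\mathcal D:=\{\tau=x+iy:\ y>0,\ |\tau|\ge1,\ -\tfrac12\le x\le0\},
\]
and we measure its distance from $\Lambda_0$ by
\[
t=t(\Lambda):=\Big|\frac{\tau-\omega}{\tau-\bar\omega}\Big|\in[0,1).
\]

\begin{theorem}\label{Th1}
Let $\kappa\in[0,\infty]$, $\kappa\neq1$, and assume \eqref{adm}. Then
\begin{equation}\label{main}
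\beta(\Lambda)\le\beta(\Lambda_0)-\tfrac25\,\rho^2q^{12}\min\{t,\tfrac1{10}\}^2,
\end{equation}
where both arrays have the same $r$ and $\kappa$. If $\Lambda$ is not hexagonal, the eigenvalues $\sigma_1,\sigma_2$ of $\sigma(\Lambda)$ satisfy
\begin{itemize}
\item[(1)] for $1<\kappa\le\infty$,
\[
\frac{\sigma_1+\sigma_2}2\ge\sqrt{\sigma_1\sigma_2}\ge\frac{2\sigma_1\sigma_2}{\sigma_1+\sigma_2}>\sigma_{\rm hex};
\]
\item[(2)] for $0\le\kappa<1$,
\[
\frac{2\sigma_1\sigma_2}{\sigma_1+\sigma_2}\le\sqrt{\sigma_1\sigma_2}\le\frac{\sigma_1+\sigma_2}2<\sigma_{\rm hex}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $\kappa=0$, the matrix $\sigma/(1-f)$ is the effective diffusivity of Brownian motion reflected at the disks. So among lattices of circular obstacles of a given area fraction, the hexagonal one gives the largest long-time mean square displacement.
\end{remark}

\begin{remark}
The competitors in Theorem \ref{Th1} are all lattices, isotropic or not. We make no claim about arrangements of disks that are not lattices.
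\end{remark}

There are two difficulties. Every nonzero Eisenstein series in the Rayleigh system of $\Lambda_0$ has a local \emph{maximum} of its modulus at $\Lambda_0$, so a comparison term by term has the wrong sign. Also, the number of relevant multipoles is unbounded near contact, so the system cannot be truncated.

In Section 2 we write $\beta$ as a minimum over sequences of multipoles and record that the minimizer for $\Lambda_0$ is nonnegative. Section 3 treats $t\ge\frac1{10}$, where one multipole suffices. Section 4 treats $t\le\frac1{10}$. There we add to the exact hexagonal minimizer a shifted copy of itself, placed in orders that hexagonal symmetry forbids, and use two moment estimates to show that the gain exceeds the loss. Theorem \ref{Th1} is proved in Section 5. The numerical constants are listed in the Appendix.

\section{Preliminaries}

In this section $0<\kappa<\infty$ and $\kappa\ne1$. We present the variational formula, the properties of the hexagonal minimizer, and the expansion of the Eisenstein series around $\Lambda_0$.

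For even $n\ge4$ let $S_n=\sum_{\lambda\in\Lambda\setminus0}\lambda^{-n}$. Let $S_2$ be the constant for which $\zeta_\Lambda(z)-S_2z-2\pi\bar z/\sqrt3$ is periodic, where $\zeta_\Lambda$ is the Weierstrass zeta function. Sequences are indexed by the odd positive integers, $|\cdot|$ is the $\ell^2$ norm, and $\mathbf e_k$ are the unit vectors. Define the symmetric matrix
\begin{equation}\label{T}
T_{kl}=c_{kl}S_{n},\qquad c_{kl}=\frac{\sqrt{kl}}{n}\binom{n}{k}r^{n},\qquad n=k+l .
\end{equation}
The next lemma is Rayleigh's system, written as a variational principle of Hashin--Shtrikman type \cite{HS}.

\begin{lemma}\label{LemVar}
We have $\|T\|\le1$ and $\beta(\Lambda)\ge|\rho|f$. Moreover
\begin{equation}\label{var}
\beta(\Lambda)=\min_{a_1=1,\ b_1=0}\Big(|a|^2+|b|^2-2\rho\Re\sum_{k,l}T_{kl}a_kb_l\Big),
\end{equation}
where $a,b$ range over complex $\ell^2$ sequences.
\end{lemma}

\begin{proof}
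Let $\mathcal S=\partial\bar\partial^{-1}$ be the Beurling transform on $\C/\Lambda$, set to zero on constants. It is an $L^2$ isometry on functions of mean zero. Its kernel is $-\pi^{-1}(\wp+S_2)$, and
\[
\wp(z)+S_2=z^{-2}+\sum_{n\ge2\ \rm even}(n-1)S_nz^{n-2}\qquad(|z|<m).
\]
Let $D=\{|z|<r\}$. The functions $\varphi_k=\sqrt k(z/r)^{k-1}$, $k$ odd, form an orthonormal basis of the even holomorphic functions in $L^2(D,dA/\pi r^2)$. We identify such a function $p$, extended by zero to the cell, with its sequence of coefficients. The Cauchy transform of $\bar z^j1_D$ equals $\bar z^{j+1}/(j+1)$ in $D$, so the term $z^{-2}$ contributes nothing to $\mathcal S\bar p$ in $D$. Expanding the other terms by the binomial theorem gives $-\mathcal S\bar p=T\bar p$ in $D$.

The functions $-\mathcal S\bar p\pm\langle p\rangle$ have the same norm on the cell as $p$, and $\langle p\rangle=fp_1$. Restricting them to $D$ we obtain $|T\bar p\pm fp_1\mathbf e_1|\le|p|$. Hence $\|T\|\le1$ and
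\begin{equation}\label{Q}
Q(p):=|p|^2-\rho\Re\sum T_{kl}\bar p_k\bar p_l\ge(1-|\rho|)|p|^2+|\rho|f|p_1|^2 .
\end{equation}
The minimum of $Q$ for given $p_1$ is $\Re(\bar p_1Bp_1)$, with $B$ a symmetric real-linear map of $\C$. By \eqref{Q}, $B>|\rho|f$. The minimizer is characterized by $p-\rho T\bar p\in\C\mathbf e_1$, and then $p-\rho T\bar p=(Bp_1)\mathbf e_1$.

Let $u$ solve the cell problem, and put $F=u_x-iu_y$ and $p=(\gamma-1)F/2$. Then $p$ is holomorphic in $D$, and it is even by uniqueness of the solution. Since $\bar\partial F$ is real and $\Re\bar\partial(F+2p)=0$, we have $\bar\partial(F+p)=-\partial\bar p$. Thus $F+p=C-\mathcal S\bar p$ with $C=\langle F\rangle+fp_1$. In $D$ we have $F+p=p/\rho$, so $p-\rho T\bar p=\rho C\mathbf e_1$ and $\rho C=Bp_1$. It follows that
\[
\rho\langle F\rangle=(B-\rho f)p_1,\qquad \rho\langle\gamma F\rangle=(B+\rho f)p_1 .
\]
So $\sigma=(B+\rho f)(B-\rho f)^{-1}$ up to a reflection of the plane, and $\beta=\frac12\tr B\ge|\rho|f$. Finally, average $Q$ over $\bar p=a+b$ and $\bar p=i(a-b)$ to get \eqref{var}.
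\end{proof}

Replacing $b$ by $-b$ shows that $\beta$ is even in $\rho$. \emph{Until Section 5 we assume $0<\rho<1$.}

Write $S_n^0$ and $T^0$ for $S_n$ and $T$ at $\Lambda_0$. By symmetry $S^0_n=0$ unless $6\mid n$, and $S_n^0>0$ if $6\mid n$, see \eqref{H} below. We have $T^0_{kl}=q^{n}T^*_{kl}$ with $T^*$ independent of $q$. Letting $q\uparrow1$ gives
\begin{equation}\label{Tstar}
\|T^*\|\le1 .
\end{equation}
From now on $(a,b)$ is the minimizer in \eqref{var} for $\Lambda_0$. The functional is strictly convex, and $(a,b)$ is given by the Neumann series for
\[
b_l=\rho\sum_kT^0_{kl}a_k\quad(l\ge3),\qquad a_k=\rho\sum_lT^0_{kl}b_l\quad(k\ge3).
\]
So $a$ and $b$ are nonnegative and are supported on
\[
k\in\{1,7,13,\dots\},\qquad l\in\{5,11,17,\dots\},
\]
respectively. Below, $k$ and $l$ always range over these sets. The equations give $a_k=O(q^k)$ and $b_l=O(q^l)$, which justifies all rearrangements of sums. Define the weights
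\[
w_{kl}:=\rho T^0_{kl}a_kb_l\ge0 .
\]
They satisfy
\begin{equation}\label{marg}
\sum_kw_{kl}=b_l^2,\qquad\sum_lw_{kl}=a_k^2\quad(k\ge7),\qquad\sum_lw_{1l}=1-\beta(\Lambda_0).
\end{equation}

\begin{lemma}\label{LemHex}
For $0<q<1$,
\begin{gather}
1-\beta(\Lambda_0)\le\rho^2\big(0.042\,q^{12}+0.0512\,q^{36}\big),\label{hex1}\\
w_{1,5}\ge0.04196\,\rho^2q^{12},\qquad \sum_{k\ge7}w_{k,5}\le1.22\,q^{24}w_{1,5}.\label{hex2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{marg},
\[
1-\beta(\Lambda_0)=\rho^2\sum_l(T^0_{1l})^2+W,\qquad W:=\sum_l\rho T^0_{1l}\,(b_l-\rho T^0_{1l}).
\]
Here $W$ is a power series in $\rho$ and $q$ with nonnegative coefficients. Each of its terms contains two entries $T^0_{1l}$ and at least two entries $T^0_{kl}$ with $k\ge7$, and is therefore divisible by $\rho^4q^{36}$. By the Appendix,
\[
0.04196<(T^*_{1,5})^2\le\sum_l(T^*_{1l})^2<0.042 .
\]
Let $\rho,q\uparrow1$ and use $\beta\ge\rho f$. The coefficients of $W$ then sum to at most $1-\pi/\sqrt{12}-0.04196<0.05115$. Hence $W\le0.05115\rho^2q^{36}$, which gives \eqref{hex1}. The first bound in \eqref{hex2} follows from $b_5\ge\rho T^0_{1,5}$. For the second,
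\[
\frac{\sum_{k\ge7}w_{k,5}}{w_{1,5}}=\frac{b_5-\rho T^0_{1,5}}{\rho T^0_{1,5}}\le\frac W{(\rho T^0_{1,5})^2}\le\frac{0.05115}{0.04196}q^{24}.\qedhere
\]
\end{proof}

For $|\mu|<1$ put
\[
\Lambda_\mu=(1-|\mu|^2)^{-1/2}\{\lambda+\mu\bar\lambda:\lambda\in\Lambda_0\}.
\]
This lattice has cell area $\sqrt3/2$ and modulus $\tau=(\omega+\mu\bar\omega)/(1+\mu)$. So we may take $\Lambda=\Lambda_\mu$ with $|\mu|=t$. For even $n\ge4$,
\begin{equation}\label{Taylor}
S_n=(1-t^2)^{n/2}\sum_{j\ge0}\binom{n+j-1}j(-\mu)^jH_{n,j},\qquad H_{n,j}=\sum_{\lambda\in\Lambda_0\setminus0}\bar\lambda^j\lambda^{-n-j}.
\end{equation}
The numbers $H_{n,j}$ are real and vanish unless $6\mid n+2j$. In that case the six unit vectors contribute $6$, so
\begin{equation}\label{H}
12-Z_n\le H_{n,j}\le Z_n,\qquad Z_n:=\sum_{\lambda\in\Lambda_0\setminus0}|\lambda|^{-n}.
\end{equation}

\begin{lemma}\label{LemGeo}
We have $m^2\le(1-t+t^2)/(1-t^2)$. If $t\le\frac1{10}$, then
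\begin{equation}\label{mbound}
\sqrt{9/11}\le m\le e^{-0.42t}
\end{equation}
and
\begin{equation}\label{S4}
\Big|(1-t^2)^{-2}S_4+\frac{7\sqrt3}\pi S_6^0\,\mu\Big|\le271\,t^4 .
\end{equation}
\end{lemma}

\begin{proof}
For unit vectors $\lambda\in\Lambda_0$, the quotient $\bar\lambda/\lambda$ runs over the cube roots of unity. One of them has $\Re(\mu\bar\lambda/\lambda)\le-t/2$, which gives the first claim. The function $\log\frac{1-t+t^2}{1-t^2}$ is convex on $[0,\frac1{10}]$, with end values $0$ and $\log\frac{91}{99}<-0.084$. This gives the upper bound in \eqref{mbound}. The lower bound holds because the map $\Lambda_0\to\Lambda_\mu$ multiplies lengths by at least $\sqrt{(1-t)/(1+t)}$.

Let $G_n(\tau)$ be the Eisenstein series of $\Z+\tau\Z$. Since $G_4(\omega)=0$, Ramanujan's identity $E_4'=\frac{2\pi i}3(E_2E_4-E_6)$ (see \cite{Zag}) gives $G_4'(\omega)=-\frac{7i}\pi S_6^0$. Now $(1-t^2)^{-2}S_4=(1+\mu)^{-4}G_4(\tau)$ and $\tau=\omega-i\sqrt3\mu+O(\mu^2)$. This identifies the linear term in \eqref{Taylor}. The other terms have $j=4,7,\dots$ and total at most $Z_4(35t^4+120t^7+\cdots)\le271t^4$.
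\end{proof}

\section{A bound by one multipole: the cases $t\ge\frac1{10}$}

The goal of this section is the following estimate.

\begin{theorem}\label{ThFar}
If $t\ge\frac1{10}$ and \eqref{adm} holds, then $\beta(\Lambda)\le\beta(\Lambda_0)-0.004\,\rho^2q^8$.
\end{theorem}

It rests on two bounds that depend only on the shape of the lattice.

\begin{proposition}\label{PropFar}
If $t\ge\frac1{10}$, then $m^2\le\frac{91}{99}$ and $|S_4|\ge2.19$.
\end{proposition}

\begin{proof}
For $\tau\in\mathcal D$ we have $m^2=\sqrt3/(2y)$, which settles the first claim when $y\ge1$. When $y\le1$, we have $t\le|i-\omega|/\sqrt3<0.3$. The claim then follows from Lemma \ref{LemGeo}, since $(1-t+t^2)/(1-t^2)\le\frac{91}{99}$ for $\frac1{10}\le t\le\frac8{19}$.

Next, $|S_4|=\frac43y^2|G_4(\tau)|$. This function is invariant under reflection in the sides of $\mathcal D$, tends to infinity with $y$, and vanishes in $\mathcal D$ only at $\omega$. Away from its zeros,
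\[
\Delta\log|S_4|=-2y^{-2}<0 .
\]
A minimum over $\mathcal D\cap\{t\ge\frac1{10}\}$ at a point with $t>\frac1{10}$ would, by reflection, be a local minimum in the upper half plane, which is impossible. So the minimum is attained on $t=\frac1{10}$. There \eqref{S4} gives $|S_4|\ge0.9801\,(2.2627-0.0271)>2.19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThFar}]
Test \eqref{var} with the pair $(\mathbf e_1,\rho\overline{T_{1,3}}\,\mathbf e_3)$. By Proposition \ref{PropFar},
\[
1-\beta(\Lambda)\ge\rho^2|T_{1,3}|^2=\tfrac3{256}\rho^2q^8|S_4|^2\ge0.0562\,\rho^2q^8 .
\]
Also $q^2<\frac{91}{99}$, so $q^4<0.845$ and $q^{28}<0.308$. Hence \eqref{hex1} gives $1-\beta(\Lambda_0)\le0.0513\,\rho^2q^8$.
\end{proof}

\section{The cases $t\le\frac1{10}$: shifted multipoles and moment estimates}

In this section we prove

\begin{theorem}\label{ThNear}
If $0<t\le\frac1{10}$ and \eqref{adm} holds, then $\beta(\Lambda)\le\beta(\Lambda_0)-\frac12\rho^2q^{12}t^2$.
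\end{theorem}

These hypotheses are in force throughout the section. For $6\mid n$ put
\[
M_n=m^{-n}\ge1,\qquad L_n=\frac2{t^2}\Big(1-\frac{\Re S_n}{S_n^0}\Big),\qquad R_n=\frac{\Re(-\bar\mu S_{n-2})}{(n-2)\,t^2S_n^0}.
\]
Thus $L_n$ measures how much an interaction present in $\Lambda_0$ is weakened, and $R_n$ measures an interaction created by the deformation. For a pair $(k,l)$ we write
\[
n=k+l,\qquad N=n-2,\qquad d=l-k .
\]
The proof uses two propositions.

\begin{proposition}[{\bf Eisenstein series of all weights}]\label{PropS}
We have $L_6\le6+123t$ and $R_6\ge0.9648-0.31t$. For $n=12,18,24,\dots$,
\[
L_n\le n+0.8(n+1)(n+2)(M_n-1),\qquad R_n\ge0.99-\frac n{40}(M_n-1).
\]
\end{proposition}

\begin{proposition}[{\bf Moments of the hexagonal weights}]\label{PropM}
We have
\begin{equation}\label{M1}
\sum_{k,l}w_{kl}\big((N^2-d^2)(M_n-1)-2d^2\big)\le0
\end{equation}
and
\begin{equation}\label{M2}
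\sum_{(k,l)\ne(1,5)}w_{kl}M_nd^2\le1.2\,w_{1,5}+\sum_{k,l}w_{kl}\Big(\frac{v_k+v_l}2+4\cdot1_{l\ge11}\Big),
\end{equation}
where $v_1=0$, $v_5=6.2$, $v_7=11.7$, and $v_j=2.1j$ for $j\ge11$.
\end{proposition}

We first deduce the theorem and then prove the propositions.

\begin{proof}[Proof of Theorem \ref{ThNear}]
Test \eqref{var} for $\Lambda_\mu$ with $(a,b+\delta)$, where
\[
\delta_{l-2}=-8q^2\bar\mu\,b_l\qquad(l=5,11,17,\dots)
\]
and the other entries of $\delta$ vanish. The supports of $b$ and $\delta$ are disjoint, and $|\delta|^2\le64t^2\sum w_{kl}$. By \eqref{T},
\[
\frac{q^2c_{k,l-2}}{c_{kl}}=\frac{g}{n-2},\qquad g=g_{kl}:=\frac{4(l-1)\sqrt{l(l-2)}}{n-1}.
\]
Subtracting the test value from $\beta(\Lambda_0)=|a|^2+|b|^2-2\sum w_{kl}$, we get
\[
\beta(\Lambda_0)-\beta(\Lambda)\ge t^2\sum_{k,l}w_{kl}\big(16gR_n-64-L_n\big).
\]
To the sum we add two nonpositive quantities: $\frac74$ times the left side of \eqref{M1}, and $5$ times the left side minus the right side of \eqref{M2}. Then we apply Proposition \ref{PropS}. For the pair $(1,5)$ we have $N=d=4$ and $16g>198.29$, so the coefficient of $w_{1,5}$ is at least
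\[
198.29\,(0.9648-0.31t)-64-(6+123t)-56-5(1.2+3.1)\ge43.8-185t .
\]
Therefore
\begin{equation}\label{key}
\frac{\beta(\Lambda_0)-\beta(\Lambda)}{t^2}\ge(43.8-185t)\,w_{1,5}+\sum_{(k,l)\ne(1,5)}w_{kl}\big(\mathcal A_{kl}+(M_n-1)\mathcal C_{kl}\big),
\end{equation}
where
\begin{align*}
\mathcal A_{kl}&=15.84g-64-n+1.5d^2-2.5(v_k+v_l)-20\cdot1_{l\ge11},\\
\mathcal C_{kl}&=1.75N^2+3.25d^2-0.8(n+1)(n+2)-0.4ng .
\end{align*}
Since $N+d=2(l-1)$,
\begin{equation}\label{g}
\frac{4l(l-2)}{n-1}=\frac{(N+d)^2-4}{n-1}\le g\le\frac{(N+d)^2}{n-1}.
\end{equation}

{\bf Step A: $\mathcal C_{kl}\ge0$.} For $n=12$ we have $\mathcal C_{7,5}>188-145.6-28$ and $\mathcal C_{1,11}>500-145.6-175$. For $n\ge18$ we have $0.8(n+1)(n+2)\le1.19N^2$ and
\[
0.4ng\le0.424(N+d)^2\le0.424\,(1.25N^2+5d^2)=0.53N^2+2.12d^2 .
\]

{\bf Step B: $\mathcal A_{kl}\ge0$ for $l\ge11$.} As $v_j\le2.1j$ for all $j$,
\[
\mathcal A_{kl}\ge15.84g+1.5d^2-6.25n-84 .
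\]
We use the lower bound in \eqref{g}.
\begin{itemize}
\item If $n\le24$, then $g\ge396/23$ and $\mathcal A_{kl}>272-234$.
\item If $(k,l)=(19,11)$, then $g\ge396/29$ and $\mathcal A_{kl}>216+96-272$.
\item If $n=30$ and $l\ge17$, then $g\ge1020/29$ and $\mathcal A_{kl}>557-272$.
\item If $n\ge36$, then $g\ge2(N+d)-(n-1)-\frac4{35}\ge n+2d-3.2$, and so
\[
\mathcal A_{kl}\ge9.59n-134.7+31.68d+1.5d^2\ge9.59n-302>0 .
\]
\end{itemize}

{\bf Step C: $\mathcal A_{k,5}\ge-26$ for $k\ge7$.} Here $g=16\sqrt{15}/(n-1)$, and
\[
\mathcal A_{7,5}>89.2-76+6-44.75,\qquad\mathcal A_{13,5}>57.7-82+96-83.75 .
\]
For $k\ge19$ we have $\mathcal A_{k,5}\ge1.5(k-5)^2-6.25k-84.5>0$.

By these steps and \eqref{hex2}, the right side of \eqref{key} is at least
\[
(43.8-185t-31.72\,q^{24})\,w_{1,5}.
\]
By \eqref{adm} and \eqref{mbound}, $q^{24}\le e^{-10t}\le1-6t$. So the last expression is at least $12w_{1,5}$, and $12w_{1,5}\ge\frac12\rho^2q^{12}$ by \eqref{hex2}.
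\end{proof}

\subsection{Proof of Proposition \ref{PropS}}

Let $6\mid n$. In \eqref{Taylor} only the indices $j\equiv0\pmod3$ occur for $S_n$, and only $j\equiv1\pmod 3$ for $S_{n-2}$. Since $1-nt^2/2\le(1-t^2)^{n/2}\le1$,
\begin{equation}\label{Ln}
L_n\le n+\frac{2Z_n}{t^2S_n^0}\sum_{j=3,6,\dots}\binom{n+j-1}jt^j .
\end{equation}
In this series, and in the corresponding one for $S_{n-2}$, the ratio of consecutive terms decreases with $j$.

For $n=6$ the series in \eqref{Ln} is at most $56.5t^3$, so $L_6\le6+123t$. By \eqref{S4},
\[
R_6\ge\frac{7\sqrt3}{4\pi}(1-2t^2)-\frac{271t^3}{4S_6^0}\ge0.9648-0.31t .
\]

Now let $n\ge12$ and $s=nt$. By \eqref{mbound},
\begin{equation}\label{Mn}
M_n\ge e^{0.42s}\ge1+0.42s(1+0.21s).
\end{equation}

{\bf Case a: $s\le3$.} Since $(n+4)t\le\min\{3.4,4s/3\}$, the ratio of consecutive terms in \eqref{Ln} is at most
\[
((n+4)t)^3/120\le\min\{0.328,\,0.129s\}.
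\]
So the series is at most $\binom{n+2}3t^3(1+0.2s)$. As $Z_n/S_n^0\le1.004$,
\[
L_n\le n+0.335(n+1)(n+2)\,s(1+0.2s),
\]
and \eqref{Mn} gives the bound for $L_n$.

For $R_n$ we use $H_{n-2,1}/S_n^0\ge0.99$ and $Z_{n-2}/S^0_n\le1.008$. The term $j=1$ contributes at least $0.99(1-nt^2/2)\ge0.99-0.05s$. The majorants of the terms $j=4,7,\dots$ have ratio at most $3.3^3/210<0.172$. Their total contribution has modulus at most
\[
\frac{1.008}{0.828}\cdot\frac{(n-1)n(n+1)t^3}{24}\le0.051s^3 .
\]
By \eqref{Mn} it remains to check that
\[
0.05+0.051s^2\le0.0105\,n\,(1+0.21s).
\]
For $s\le1.2$ this follows from $n\ge12$. For $1.2\le s\le3$ replace $n$ by its lower bound $10s$. The right side minus the left side is then concave in $s$ and positive at both ends.

{\bf Case b: $s>3$.} Now $n\ge36$, $t^{-1}<n/3$ and $M_n>3.5$. Separate the images of the six unit vectors from the remaining vectors, which have length at least $\sqrt3$ in $\Lambda_0$. For even $\nu\ge34$ this gives
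\[
|S_\nu|\le6m^{-\nu}+9(Z_4-6)(11/27)^{\nu/2}\le6.001\,m^{-\nu}.
\]
Similarly $S_n^0\ge5.999$. So $|S_n|$ and $|S_{n-2}|$ are at most $1.001M_nS_n^0$, and
\begin{align*}
L_n&\le\tfrac29n^2(1+1.001M_n)\le0.8n^2(M_n-1),\\
R_n&\ge-0.354M_n\ge0.99-0.9(M_n-1).
\end{align*}
Since $n/40\ge0.9$, the proof is complete. \qed

\subsection{Proof of Proposition \ref{PropM}}

The condition $q<m$ enters through the inequality
\begin{equation}\label{dom}
w_{kl}M_n=\rho\,(q/m)^nT^*_{kl}a_kb_l\le T^*_{kl}a_kb_l .
\end{equation}
The first estimate is a weighted energy argument in the manner of Agmon \cite{Agm}. Apply \eqref{Tstar} to the sequences $(k-1)a_k$ and $(l-1)b_l$, the first of which vanishes at $k=1$. By \eqref{dom} and \eqref{marg},
\begin{align*}
\sum w_{kl}M_n(k-1)(l-1)&\le\frac12\sum_k(k-1)^2a_k^2+\frac12\sum_l(l-1)^2b_l^2\\
&=\sum w_{kl}\Big((k-1)(l-1)+\frac{d^2}2\Big).
\end{align*}
Since $4(k-1)(l-1)=N^2-d^2$, this is \eqref{M1}.

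The second estimate is a Schur test. For $j\ge5$ coprime to $6$ define
\[
V_j:=\sum_{i\ge5,\ 6\mid i+j}\binom{i+j-1}i2^{-i-j}(i-j)^2 .
\]

\begin{lemma}\label{LemV}
We have $6.01\,V_j\le v_j$.
\end{lemma}

\begin{proof}
The cases $j=5,7$ are in the Appendix. For $j\ge11$ we use
\[
\sum_{i\ge0}\binom{i+j-1}i2^{-i-j}(i-j)^2z^i=\frac{4j^2(z-1)^2+2jz}{(2-z)^{j+2}},
\]
obtained by applying $(z\partial_z-j)^2$ to $(2-z)^{-j}$. Multiply by $z^j$ and sum over the sixth roots of unity to get
\[
\frac{6V_j}j\le2+\frac{2(4j+2)}{3^{j/2+1}}+\frac{2(12j+2)}{7^{j/2+1}}+\frac{16j+2}{3^{j+2}} .
\]
The right side decreases in $j$ and is less than $2.08$ at $j=11$.
\end{proof}

For $k\ge7$ we have $S_n^0\le6.01$, and
\[
a_kb_l\le\tfrac12\big(\sqrt{k/l}\,a_k^2+\sqrt{l/k}\,b_l^2\big),\qquad \sqrt{k/l}\;T^*_{kl}=S_n^0\binom{n-1}l2^{-n}.
\]
The last identity also holds with $k$ and $l$ exchanged. So \eqref{dom}, Lemma \ref{LemV} and \eqref{marg} give
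\begin{equation}\label{rows}
\sum_{k\ge7}\sum_lw_{kl}M_nd^2\le\frac12\sum_{k\ge7}v_ka_k^2+\frac12\sum_lv_lb_l^2=\sum_{k,l}w_{kl}\frac{v_k+v_l}2 .
\end{equation}
The pairs with $k=1$ and $l\ge11$ remain. Put $\alpha=\rho(q/m)^6$. By \eqref{mbound} and \eqref{hex2}, $\alpha^2\le3.34\rho^2q^{12}\le80w_{1,5}$. By the Appendix, $\sum_{l\ge11}(l-1)^4(T^*_{1l})^2\le0.24$. The Cauchy--Schwarz inequality now yields
\[
\sum_{l\ge11}w_{1l}M_nd^2\le\sqrt{0.24}\;\alpha\Big(\sum_{l\ge11}b_l^2\Big)^{1/2}\le0.015\,\alpha^2+4\sum_{l\ge11}b_l^2\le1.2\,w_{1,5}+4\sum_k\sum_{l\ge11}w_{kl}.
\]
Adding \eqref{rows} proves \eqref{M2}. \qed

\section{Proof of Theorem \ref{Th1}}

For $t=0$ there is nothing to prove. For $t>0$ and $0<\rho<1$, inequality \eqref{main} follows from Theorems \ref{ThFar} and \ref{ThNear}. It holds for $-1<\rho<0$ because $\beta$ is even in $\rho$. As $\kappa\to0$ or $\kappa\to\infty$, the matrix $\sigma-1$ converges, and the limit is definite by monotonicity in $\kappa$. So $\beta$ converges, and \eqref{main} holds for $\rho=\pm1$ as well.

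Suppose that $\Lambda$ is not hexagonal. The numbers $B_j=\rho f(\sigma_j+1)/(\sigma_j-1)$, $j=1,2$, are positive, and by \eqref{beta} their mean is $\beta(\Lambda)$. The function $\Phi(s)=(s-|\rho|f)/(s+|\rho|f)$ is strictly increasing and concave for $s>0$. Hence
\[
\tfrac12\big(\Phi(B_1)+\Phi(B_2)\big)\le\Phi(\beta(\Lambda))<\Phi(\beta(\Lambda_0)).
\]
For $\rho>0$ this reads $\frac12(\sigma_1^{-1}+\sigma_2^{-1})<\sigma_{\rm hex}^{-1}$. For $\rho<0$ it reads $\frac12(\sigma_1+\sigma_2)<\sigma_{\rm hex}$. The other inequalities in (1) and (2) are the usual ones between means. \qed

\section{Appendix}

We list the numerical values used above. The classical evaluations
\[
S_6^0=\frac{\Gamma(1/3)^{18}}{8960\,\pi^6}=5.86303\ldots,\qquad Z_n=6\,\zeta(n/2)L(n/2,\chi_{-3})
\]
give $\frac{7\sqrt3}\pi S_6^0=22.627\ldots$ and
\[
Z_4<7.712,\qquad Z_6<6.376,\qquad Z_{10}<6.032,\qquad Z_{12}<6.01 .
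\]
The sequence $Z_n$ is decreasing. Since $(T^*_{1l})^2=l\,(S^0_{l+1})^2\,4^{-l-1}$, we have
\[
0.04196<(T^*_{1,5})^2<0.04197,\qquad \sum_{l\ge11}(T^*_{1l})^2<3\cdot10^{-5},
\]
\[
\sum_{l\ge11}(l-1)^4(T^*_{1l})^2\le6.01^2\Big(\frac{11\cdot10^4}{4^{12}}+\frac{17\cdot16^4}{4^{18}}+\cdots\Big)<0.24 .
\]
The two remaining series of Lemma \ref{LemV} are
\begin{align*}
V_5&=\frac{330\cdot4}{2^{12}}+\frac{2380\cdot64}{2^{18}}+\frac{8855\cdot196}{2^{24}}+\frac{23751\cdot400}{2^{30}}+\cdots,\\
V_7&=\frac{462\cdot4}{2^{12}}+\frac{12376\cdot16}{2^{18}}+\frac{100947\cdot100}{2^{24}}+\frac{475020\cdot256}{2^{30}}+\cdots.
\end{align*}
From the fourth term on, the ratio of consecutive terms is decreasing and less than $\frac18$. Hence
\begin{align*}
V_5&<0.323+0.582+0.104+\tfrac87\cdot0.009<1.02,\\
V_7&<0.452+0.756+0.602+\tfrac87\cdot0.114<1.941,
\end{align*}
so that $6.01V_5<6.2$ and $6.01V_7<11.7$.

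\end{document}
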